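\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Accuracy and limits of first-passage counts\\ as a measure of information in weakly chaotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For interval maps with a marginal fixed point and finite Krengel entropy, the algorithmic complexity $C_t$ of a trajectory is asymptotic to its Lyapunov sum and to a multiple $\gamma N_t$ of the number of first passages to a turbulent cell. We determine the errors in these relations for two-branch $C^2$ maps, assuming neither computability of the map nor regular variation of the waiting times. Under a logarithmic moment condition, $(C_t-\gamma N_t)/\sqrt{N_t}$ is asymptotically Gaussian and independent of $N_t$, and a law of the iterated logarithm holds. The complexity differs from the Lyapunov sum over completed excursions by $O(N_t^{1/3}\ln^2N_t)$, and the exponent $1/3$ is optimal. For a map $x+f(x)$, the first-order relations hold almost everywhere if and only if $\ln f$ is integrable. Lastly, we show that every nonstandard two-cell partition records strictly less information than $\gamma N_t$.
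\end{abstract}

\maketitle

\section{Introduction}

Gaspard and Wang \cite{GW} observed that an intermittent map can be unpredictable while producing information at zero rate. Its trajectories consist of long laminar phases, which are cheap to describe, separated by short bursts. This suggests that the algorithmic complexity $C_t$ of $t$ steps should be proportional to the number $N_t$ of bursts. Rigorous estimates were given by Bonanno and Galatolo \cite{BG}. Zweim\"uller \cite{Z} obtained the proportionality by extending Brudno's theorem \cite{Bru} to infinite measures with finite Krengel entropy. The related Pesin-type identities are discussed in Refs.~\cite{KB,SV}.

For a general class of maps $T$ with invariant measure $\mu$, Naz\'e and Venegeroles \cite{NV} arrived at
\begin{equation}\label{old}
C_t\sim L_t\sim\gamma N_t,\qquad L_t=\sum_{k=0}^{t-1}\ln T'(T^kx),\qquad
\gamma=\frac{\int\ln T'\,d\mu}{\int\chi\,d\mu},
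\end{equation}
where $\chi$ indicates a passage from the laminar to the turbulent cell. They proposed to infer the information in a single trajectory by counting these passages.

Equation (\ref{old}) gives no error for such an inference, and the error cannot be found from limit theorems for ergodic sums alone. Complexity is not an ergodic sum: the shortest program is not told what the map is, so it must also pay for whatever it needs to know about $T$. Here we determine the exponent of this cost and deduce the exact fluctuations of $C_t$ around $\gamma N_t$. We also find for which maps and partitions Eq.~(\ref{old}) is true.

\section{Preliminaries and main results}\label{main}

We consider maps $T$ with two increasing branches, taking $(0,c)$ and $(c,1)$ onto $(0,1)$. Both extend to $C^2$ functions on the closed intervals, with $T'>1$ except for $T'(0)=1$. On the left branch we write $T(x)=x+f(x)$. The only further hypotheses to appear are of the form
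\begin{equation}
\int_0^c|\ln f(x)|^p\,dx<\infty.\tag{$H_p$}
\end{equation}
Pomeau-Manneville (PM) maps, for which $f(x)\sim ax^{1+1/\alpha}$ with $0<\alpha\le1$, satisfy $(H_p)$ for all $p$. A flat fixed point, $f(x)\sim\exp(-x^{-\beta})$, satisfies it exactly when $p\beta<1$. Condition $(H_1)$ expresses finiteness of the Krengel entropy (compare Ref.~\cite{Th}).

Put $s_k=1$ if $T^kx>c$, and $s_k=0$ otherwise. We let $C_t$ be the monotone Kolmogorov complexity of $s_0\ldots s_{t-1}$, that is, the length of the shortest program whose output begins with this word \cite{LV}. Lengths are measured in nats. For an arbitrary threshold $x_*\in(0,1)$, we let $N_t$ be the number of $k<t$ with $T^kx\le x_*<T^{k+1}x$. Finally, $L_t^*$ is the sum $L_t$ stopped at the last symbol $1$ of the word. Convergence in probability or in distribution refers to any law of $x$ having a density.

\medskip\noindent{\bf Theorem 1.} {\it Under $(H_2)$ there is $\sigma\in(0,\infty)$, given by Eq.~(\ref{sigma}), such that
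\begin{equation}\label{clt}
\frac{C_t-\gamma N_t}{\sigma\sqrt{N_t}}\stackrel{d}{\longrightarrow}Z,
\end{equation}
with $Z$ standard normal. If $N_t/\zeta(t)$ converges in distribution for some deterministic $\zeta(t)>0$, the two limits hold jointly and are independent. Moreover, almost everywhere,
\begin{equation}\label{lil}
\limsup_{t\to\infty}\frac{\pm(C_t-\gamma N_t)}{\sqrt{2N_t\ln\ln N_t}}=\sigma.
\end{equation}}

For PM maps with $\alpha<1$, $N_t/\langle N_t\rangle$ tends to a Mittag-Leffler variable $\xi_\alpha$ \cite{Aa,NV}. Hence $(C_t-\gamma N_t)/\sqrt{\langle N_t\rangle}$ tends to $\sigma\sqrt{\xi_\alpha}\,Z$, with independent factors. Equation (\ref{clt}) remains true when $N_t$ has no limit law. The main ingredient is a Pesin-type relation with a remainder.

\medskip\noindent{\bf Theorem 2.} {\it Under $(H_p)$ with $1\le p\le2$, almost everywhere,
\begin{equation}\label{rem}
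-O(\ln N_t)\le C_t-L_t^*\le O\big(N_t^{1/(1+p)}\ln^2N_t\big).
\end{equation}
Under $(H_3)$, and thus for PM maps,
\begin{equation}\label{rem3}
C_t-L_t=O\big(N_t^{1/3}\ln^2N_t\big).
\end{equation}}

\noindent{\bf Theorem 3.} {\it Any map of the class admits an arbitrarily $C^2$-small change of its right branch after which, for some $\kappa>0$, almost every $x$ and all large $t$,
\begin{equation}\label{opt}
C_t-L_t^*\ge\kappa N_t^{1/3}/\ln^6N_t.
\end{equation}}

The exponent $1/3$ is therefore optimal, even among PM maps with a prescribed left branch. The last two results delimit Eq.~(\ref{old}) itself.

\medskip\noindent{\bf Theorem 4.} {\it For every map of the class, $C_t/L_t^*\to1$ almost everywhere and $C_t/L_t\to1$ in probability. Under $(H_1)$, Eq.~(\ref{old}) holds almost everywhere. If $(H_1)$ fails, then almost everywhere
\begin{equation}\label{fail}
\frac{C_t}{N_t}\to\infty,\qquad\liminf_{t\to\infty}\frac{C_t}{L_t}=0,\qquad\limsup_{t\to\infty}\frac{C_t}{L_t}=1.
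\end{equation}}

\noindent{\bf Theorem 5.} {\it Assume $(H_1)$, and let $\bar C_t$ be the complexity of the word obtained from the cells $[0,x_*]$ and $(x_*,1]$. For every $x_*\ne c$ one has $\limsup\bar C_t/N_t<\gamma$ almost everywhere.}

\medskip
The case $(H_1)$ of Theorem 4 is the known first-order law \cite{Z,NV}. The plain, prefix and length-conditional complexities differ from $C_t$ by $O(\ln t)$. By Eq.~(\ref{last}) below, Theorems 1 and 5 and Eq.~(\ref{rem3}) hold for them as well.

\section{Block dynamics of maps with a marginal fixed point}\label{block}

From now on $D$ denotes a constant that may change from line to line, and $\asymp$ means equality up to bounded factors. The norm $\|\cdot\|$ is the sum of the supremum norm and the Lipschitz constant. We disregard the countably many orbits that meet $0$, $c$ or $1$.

Let $u$ and $v$ be the inverses of the left and right branches. For $a\ge0$ define
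\[
V_a=u^a\circ v,\qquad c_a=u^a(1),\qquad l_a=c_a-c_{a+1}=f(c_{a+1}),\qquad\lambda_a=-\ln l_a.
\]
The map $V_a$ takes $(0,1)$ onto the interval $J_a=(c_{a+1},c_a)$ of points whose word begins with the block $0^a1$. We have $V_a'\le\rho$ for a constant $\rho<1$. The lengths $l_a$ decrease and add up to one, so
\begin{equation}\label{mono}
l_a\le1/(a+1).
\end{equation}
For $a\ge1$ we have $l_a\le f\le l_{a-1}\le Dl_a$ on $J_a$. Thus $(H_p)$ is equivalent to $\sum_al_a\lambda_a^p<\infty$.

The chain rule gives
\[
(\ln V_a')'=(\ln v')'+\sum_{b<a}(\ln u')'(V_b)\,V_b'.
\]
Integration shows that $\ln V_a'$ has bounded oscillation. Inserting this back into the sum, we obtain
\begin{equation}\label{dist}
V_a'\asymp l_a,\qquad|(\ln V_a')'|\le D,\qquad|(\ln V_a')'-(\ln V_b')'|\le D|c_a-c_b|.
\end{equation}

Let $F=T^{a+1}$ on $J_a$ and $y_i=F^ix$. The {\it digits} $a_i$ of $x$ are defined by $y_{i-1}=V_{a_i}(y_i)$. The map $F$ is uniformly expanding, with full branches and bounded distortion, and we use the following standard properties of such maps \cite{Aa,Ry}. There is an ergodic invariant probability $d\nu=h\,dx$, with $\|\ln h\|$ bounded in terms of $\rho$ and the constants in Eq.~(\ref{dist}). For some $\vartheta<1$, its transfer operator $P$ satisfies
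\begin{equation}\label{bv}
\sup\Big|P^k\phi-\int\phi\,d\nu\Big|\le D\vartheta^k\|\phi\|_{BV}.
\end{equation}
If $A$ depends on $a_1,\ldots,a_n$, then for all measurable $A'$ and $k\ge0$,
\begin{equation}\label{psi}
|\nu(A\cap F^{-n-k}A')-\nu(A)\nu(A')|\le D\vartheta^k\nu(A)\nu(A').
\end{equation}
For $\mathbf a=(a_1,\ldots,a_M)$, the composition $V_{\mathbf a}=V_{a_1}\circ\cdots\circ V_{a_M}$ has bounded distortion. Its image, the cylinder $Z_{\mathbf a}$, therefore has length
\begin{equation}\label{cyl}
|Z_{\mathbf a}|\asymp e^{-S_M},\qquad S_M=\ln(F^M)'(x).
\end{equation}
Expectations $E[\ldots]$ will be taken with respect to $\nu$.

Given the earlier digits, the next one equals $a$ with probability $\asymp l_a$. Given $y_i$, the digit $a_i$ equals $a$ with probability $g_a(y_i)$, where
\[
g_a=\frac{(h\circ V_a)V_a'}{h}=l_ae^{G_a},\qquad G_a=\ln h\circ V_a-\ln h+\ln(V_a'/l_a).
\]
Both families $H_a=V_a$ and $H_a=G_a$ obey
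\begin{equation}\label{mixed}
\|H_a\|\le D,\qquad\|H_a-H_b\|\le D|c_a-c_b|.
\end{equation}
For $V_a$ and $\ln h\circ V_a$ this follows from $V_a'\asymp l_a$ and from $l_b\le l_a\le c_a-c_b$ for $a<b$. For $\ln(V_a'/l_a)$ it follows from Eq.~(\ref{dist}), because the continuous probability densities $V_a'/l_a$ and $V_b'/l_b$ agree at some point.

The first $M$ blocks last for a time $R_M=\sum_{i\le M}(a_i+1)$. With $M_t=\max\{M:R_M\le t\}$ we have $L_t^*=S_{M_t}\le L_t\le S_{M_t+1}$. Upward and downward crossings of $x_*$ alternate, and a downward one can occur only at the end of a block. Consequently,
\begin{equation}\label{count}
N_t=\sum_{i<M_t}1_B(y_i)+O(1),\qquad B=\{y:\ y\le x_*<v(y)\},
\end{equation}
where $B$ is a nondegenerate interval. Birkhoff's theorem gives $N_t/M_t\to\nu(B)$. Under $(H_1)$ it also identifies the constant $\gamma=\lim L_t/N_t$ of Eq.~(\ref{old}) as
\begin{equation}\label{gam}
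\gamma=\frac1{\nu(B)}\int\ln F'\,d\nu.
\end{equation}
Under $(H_p)$ the Borel-Cantelli lemma gives $\lambda_{a_M}=o(M^{1/p})$. Together with Eq.~(\ref{mono}), this implies
\begin{equation}\label{last}
L_t-L_t^*=o(N_t^{1/p}),\qquad\ln t=o(N_t^{1/p})
\end{equation}
almost everywhere.

\section{Pesin-type relation with a remainder}\label{code}

We now prove Theorem 2. Let $K$ denote prefix complexity, and let $C(\mathbf a)$ be the monotone complexity of $0^{a_1}1\cdots0^{a_M}1$. A program can print these blocks and then print zeros forever. For $M=M_t$ we thus have
\begin{equation}\label{sand}
C(\mathbf a)\le C_t\le K(\mathbf a)+O(1).
\end{equation}
For fixed $M$ these words form a prefix-free set, so Kraft's inequality reads $\sum_{\mathbf a}e^{-C(\mathbf a)}\le1$. The cylinders with $|Z_{\mathbf a}|\le M^{-2}e^{-C(\mathbf a)}$ have total length at most $M^{-2}$. By the Borel-Cantelli lemma, for any map of the class and almost every $x$,
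\begin{equation}\label{low}
C(\mathbf a)\ge S_M-2\ln M-O(1).
\end{equation}

For the upper bound we describe an approximate model of the dynamics and use it to encode the digits backwards in time. Fix a large $M$, and let $n=2^k$ be the least power of two with $n^{1+p}\ge M$. Then $k\asymp\ln M$ and $Mn^{-p}\le n$.

{\it Tables for $V_a$ and $G_a$.} A family satisfying Eq.~(\ref{mixed}) has a table of length $O(nk^2)$ from which $H_a(y)$ can be computed within $O(k/n)$, given $\lfloor nc_a\rfloor$ and a rational $y$. To build it we use a sparse grid in the manner of Smolyak \cite{Sm}. Linear interpolation of $c_a\mapsto H_a$ yields a curve $H(r)$, $0\le r\le1$, which is Lipschitz for the norm $\|\cdot\|$. If $r$ is a multiple of $1/n$, then $H(r)$ equals $H(0)$ plus at most $k$ increments over dyadic intervals. An increment over an interval of length $2^{-j}$ has norm at most $D2^{-j}$. It is therefore within $O(1/n)$ of a step function having $n2^{-j}$ equal steps and values in $\mathbb Z/n$. Each level $0\le j\le k$ requires $n$ values in all, and so does $H(0)$. Since one value costs $O(k)$, the claim follows.

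{\it A table for $l_a$.} Group the digits with $\lambda_a\le n$ according to the pair
\[
\big(\lfloor nc_a\rfloor,\ \lfloor n\ln(1+\lambda_a)\rfloor\big).
\]
Both entries are monotone in $a$, so the groups are $O(nk)$ intervals of integers. Inside a group, $\lambda_a$ varies by $O((1+\lambda_a)/n)$. Round the endpoints of each group inwards to integers with at most $\lceil2\log_2M\rceil+1$ significant binary places. By Eq.~(\ref{mono}), the digits removed from one group have total measure $O(M^{-2})$. Also $a<e^n$, so a rounded endpoint costs $O(k)$. For each remaining group we record its endpoints, $\lfloor nc_a\rfloor$, and one value of $\lambda_a$ to within $1/n$. The total cost is $O(nk^2)$.

Call the digits in these groups {\it regular} and all others {\it exceptional}. By $(H_p)$, the exceptional ones have measure $O(n^{-p}+nkM^{-2})=O(n^{-p})$. For regular $a$, the tables provide computable weights $w_a(z)>0$ such that
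\begin{equation}\label{delta}
|\ln w_a(z)-\ln g_a(y)|\le D(k+\lambda_a)/n\qquad\text{when }|z-y|=O(k/n).
\end{equation}
We normalize them over the regular digits, $q_a(z)=w_a(z)/\sum_bw_b(z)$.

{\it The program.} It contains $M$, $n$, the tables, and $y_M$ rounded to a multiple $z_M$ of $1/n$. For each exceptional $a_i$ it also lists $i$, $a_i$, and the rounded value $z_{i-1}$ of $y_{i-1}$. For regular $a_i$ we define $z_{i-1}$ as the tabulated value of $V_{a_i}(z_i)$, projected to $[0,1]$. Since $V_a'\le\rho$, we have $|z_i-y_i|=O(k/n)$ for all $i$. The product of $q_{a_i}(z_i)$ over the regular positions is a probability distribution on the possible fillings of these positions, and it is computable from the listed data. A Shannon code then specifies the actual filling at a cost $-\sum_{\rm reg}\ln q_{a_i}(z_i)+O(1)$.

{\it Its length.} Put $Q_i=g_{a_i}(y_i)/q_{a_i}(z_i)$ at regular positions and $Q_i=1$ elsewhere. Note that $z_i$ and $Q_{i+1},\ldots,Q_M$ are functions of $y_i$. Write $g_a=g_a(y_i)$ and $w_a(z_i)=g_ae^{\delta_a}$. The $\delta_a$ are bounded, and the terms linear in them cancel:
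\begin{align*}
E[Q_i\,|\,y_i]&=\Big(\sum_{\rm reg}g_ae^{\delta_a}\Big)\Big(\sum_{\rm reg}g_ae^{-\delta_a}\Big)+O(n^{-p})\\
&\le\Big(\sum_{\rm reg}g_a\cosh\delta_a\Big)^2+O(n^{-p})\le1+Dk^2n^{-p}.
\end{align*}
The last step uses Eq.~(\ref{delta}), the bound $(\lambda_a/n)^2\le(\lambda_a/n)^p$, and $(H_p)$. Successive conditioning gives $E[\prod_iQ_i]\le e^{Dnk^2}$. In the same way, the number $\mathcal N$ of exceptional positions obeys $E[2^{\mathcal N}]\le(1+Dn^{-p})^M\le e^{Dn}$. Markov's inequality and the Borel-Cantelli lemma now show that, almost everywhere,
\[
\sum_i\ln Q_i\le O(nk^2),\qquad\mathcal N=O(n).
\]
The usual self-delimiting code for integers and Eq.~(\ref{mono}) give
\begin{equation}\label{elias}
K(a)\le\lambda_a+2\ln(1+\lambda_a)+O(1).
\end{equation}
Eventually $\max_{i\le M}\lambda_{a_i}\le M$, so an exceptional position costs at most $-\ln g_{a_i}(y_i)+O(k)$. Lastly, $-\sum_i\ln g_{a_i}(y_i)=S_M+\ln h(y_M)-\ln h(y_0)$. Adding all contributions, we obtain
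\begin{equation}\label{up}
K(\mathbf a)\le S_M+O\big(M^{1/(1+p)}\ln^2M\big)
\end{equation}
almost everywhere. Equations (\ref{sand}), (\ref{low}) and (\ref{up}) prove Eq.~(\ref{rem}), and Eq.~(\ref{last}) then gives Eq.~(\ref{rem3}).

\section{Optimality of the exponent $1/3$}\label{sharp}

To prove Theorem 3 we hide random signs in the right branch and show that about $M^{1/3}$ of them can be read from $M$ digits. Any description of the digits must then pay for these signs. This last principle is due to Rissanen \cite{Ri}.

Take a smooth function $\phi$ supported in $(0,1)$, with $|\phi'|\le1$, $\phi'(1/3)=1$ and $\phi'(2/3)=-1$. Let $w_j=10^{-j}$ and $\eta_j=j^{-2}$. For signs $\theta_{jm}=\pm1$, replace $v$ by
\[
v_\theta(y)=v(y)+\sum_{j\ge j_0}\sum_m\theta_{jm}\,\eta_jw_j^2\,\phi(y/w_j-m).
\]
Here $m$ runs over the $n_j\asymp10^j$ integers with $[mw_j,(m+1)w_j]\subset[c,1]$. As $\sum\eta_j<\infty$, the change is arbitrarily small in $C^2$ for large $j_0$. The new map belongs to our class, and $\rho$, the constants in Eq.~(\ref{dist}) and the bound on $\|\ln h\|$ can be taken independent of $\theta$. In this section $V_a$, $\nu$ and $h$ refer to the new map.

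{\it Reading one sign.} Fix $\theta$, a large $j$, and $m$. Write $w=w_j$, $\eta=\eta_j$, $z_+=(m+\frac13)w$ and $z_-=(m+\frac23)w$. Let $\bar v$ contain only the levels below $j$, and let $\bar V_{\mathbf b}$ be the compositions built from it. By contraction, $|V_{\mathbf b}-\bar V_{\mathbf b}|\le Dw^2$ for all digit words $\mathbf b$.

Let $I_\pm$ be the union of the true cylinders $Z_{\mathbf b}$ over all words of length $j^2$ with $|\bar V_{\mathbf b}(1/2)-z_\pm|\le\eta^2w$. The order of the cylinders does not depend on the map, and their lengths are at most $\rho^{j^2}\le w^2$. Up to a countable set, $I_\pm$ is therefore an interval in $(c,1)$ of length $\asymp\eta^2w$ around $z_\pm$.

Let $d$ be the least digit with $l_d\le\eta^2$, so that $l_d\asymp\eta^2$. By Eq.~(\ref{dist}), on $[c,1]$ we have $(u^d)'\asymp\eta^2$, and $\ln(u^d)'$ is uniformly Lipschitz. The four intervals $V_d(I_\pm)$ and $u^d(I_\pm)$ have measure $\asymp\eta^4w$. They are obtained by prefixing the digit $d$ to the words $\mathbf b$, or by changing their initial digit $0$ to $d$. Visits to them can thus be recognized from the digits and the signs of levels below $j$.

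By a change of variables and the mean value theorem, the ratio $r_\pm=\nu(V_dI_\pm)/\nu(u^dI_\pm)$ is a value of $e^\Phi$ on the closure of $I_\pm$, where
\[
\Phi=\ln\frac{h\circ u^d\circ v_\theta}{h\circ u^d}+\ln\frac{(u^d)'\circ v_\theta}{(u^d)'}+\ln v_\theta'.
\]
This function is uniformly Lipschitz, so $\ln r_\pm=\Phi(z_\pm)+O(\eta^2w)$. Its first term has Lipschitz constant $O(\eta^2)$, which removes the unknown density $h$ from the comparison of $z_+$ with $z_-$. Let $\bar\Phi$ be the sum of the other two terms with $\bar v$ in place of $v_\theta$. The replacement changes the second term by $O(w^2)$. For the third, $v_\theta'(z_\pm)-\bar v'(z_\pm)$ equals $\pm\theta_{jm}\eta w$, apart from a contribution of at most $\eta w/9$ from the finer levels. Both derivatives are less than one, and hence
\begin{equation}\label{signal}
\theta_{jm}\Big[\ln\frac{r_+}{r_-}-\bar\Phi(z_+)+\bar\Phi(z_-)\Big]\ge\frac{16}{9}\eta w-O(\eta^2w).
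\end{equation}

We guess $\theta_{jm}$ as the sign of this bracket, replacing the four measures by visit frequencies over $m_j=\eta^{-9}w^{-3}$ iterates of $F$. The guess is $+1$ if that sign is undefined. By Eq.~(\ref{bv}), the number of visits to an interval $I$ has variance at most $Dm_j\nu(I)$. By Chebyshev's inequality, a relative error above $\eta^2w$ has probability at most $D/(m_j\eta^8w^3)=D\eta$. Each guess is thus wrong with probability $O(j^{-2})$. By Markov's inequality, more than a quarter of the $n_j$ guesses are wrong with probability $O(j^{-2})$. So, for every $\theta$ and almost every $x$, at least three quarters of the guesses are right at all large levels.

{\it The cost of the signs.} Now choose the signs independently and fairly, and let $2m_j\le M<2m_{j+1}$. The guesses at level $j$ depend only on $\mathbf a=(a_1,\ldots,a_M)$ and the lower levels. For each fixed $\mathbf a$, Hoeffding's inequality shows that three quarters or more are right with probability at most $e^{-n_j/8}$. Consider the cylinders for which this happens and for which also $|Z_{\mathbf a}|\le e^{n_j/16-C(\mathbf a)}$. Their total length, averaged over $\theta$, is at most
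\[
e^{n_j/16}\,e^{-n_j/8}\sum_{\mathbf a}e^{-C(\mathbf a)}\le e^{-n_j/16}.
\]
This is summable over $M$. For almost every $\theta$ and $x$ we conclude that $C(\mathbf a)\ge-\ln|Z_{\mathbf a}|+n_j/16$ for all large $M$. Since $n_j\asymp M^{1/3}/\ln^6M$, Eqs.~(\ref{cyl}) and (\ref{sand}) give Eq.~(\ref{opt}). For PM maps, Eq.~(\ref{last}) allows $L_t^*$ to be replaced by $L_t$ in that bound.

\section{Distributional convergence of $C_t-\gamma N_t$}\label{gauss}

We turn to Theorem 1. Under $(H_2)$ the observable $\varphi=\ln F'-\gamma1_B$ is square integrable and has zero mean. Equations (\ref{rem}) and (\ref{count}) give
\begin{equation}\label{red}
C_t-\gamma N_t=\sum_{i<M_t}\varphi(y_i)+o(\sqrt{M_t})
\end{equation}
almost everywhere. The function $P\ln F'=-\sum_ag_a\ln V_a'$ has norm at most $D\sum_al_a(1+\lambda_a)$. By Eq.~(\ref{bv}), $\omega=\sum_{k\ge1}P^k\varphi$ is bounded. Following Gordin \cite{Go}, put $\psi=\varphi+\omega-\omega\circ F$, so that $P\psi=0$, and define
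\begin{equation}\label{sigma}
\sigma^2=\frac{E[\psi^2]}{\nu(B)}=\frac1{\nu(B)}\Big\{E[\varphi^2]+2\sum_{k\ge1}E[\varphi\cdot\varphi\circ F^k]\Big\}.
\end{equation}
We have $\sigma>0$, because $\varphi$ is essentially unbounded while $\omega$ is bounded.

The variables $\psi(y_i)$ are stationary, ergodic, square-integrable reverse martingale differences. Such a sequence obeys Donsker's invariance principle and the law of the iterated logarithm, both with variance $E[\psi^2]$ \cite{Bi,CM}. Since $M_t$ takes every positive integer value, Eq.~(\ref{lil}) follows.

Equation (\ref{clt}) needs a further argument, since $M_t$ remains random on its own scale and depends on the summands. Put $\tau_i=\min\{(a_i+1)/t,2\}$ and $b=b(t)=1/E[\tau_1]$, which tends to infinity. Define
\[
X_t(r)=b^{-1/2}\sum_{0\le i<\lfloor br\rfloor}\varphi(y_i),\qquad Y_t(r)=\sum_{1\le i\le\lfloor br\rfloor}\tau_i.
\]
Then $M_t\ge\lfloor br\rfloor$ exactly when $Y_t(r)\le1$. From the definitions and Eq.~(\ref{psi}), with indices up to $\lfloor br\rfloor$,
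\begin{equation}\label{mom}
E[Y_t(r)]\to r,\qquad E\Big[\sum_i\tau_i^2\Big]\le2r,\qquad E\Big[\sum_{i\ne j}\tau_i\tau_j\Big]\le Dr^2.
\end{equation}
Any sequence of times thus has a subsequence along which the process $X_t$ and the values $Y_t(r)$, for rational $r$, converge jointly to a limit $(X,Y)$. Here $X$ is a Brownian motion, $Y$ is nondecreasing, and $E[Y(r)]=r$ by uniform integrability.

The increments of $(X,Y)$ are stationary and independent. Indeed, $\sum_{i<n}\varphi(y_i)$ differs by $O(1)$ in mean from a function of $a_1,\ldots,a_n$. For $\ln F'$ this is Eq.~(\ref{cyl}), and these digits determine $1_B(y_i)$ except with probability $O(\rho^{n-i})$. Omitting $k$ terms between successive increments does not change the limit, and Eq.~(\ref{psi}) gives independence as $k\to\infty$. Omitting initial terms shows likewise that the limit is unchanged if $\nu$ is multiplied by a density depending on finitely many digits. By $L^1$ approximation, it is the same for every initial density.

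The pair $(X,Y)$ is stochastically continuous, so it extends to a L\'evy process. Its Gaussian part lies in the first coordinate and its jumps lie in the second. By the L\'evy-It\^o decomposition, $X$ and $Y$ are independent (this route to independence appears in Ref.~\cite{Ka}).

Let $\Theta=\inf\{r:Y(r)>1\}$, which is positive and finite. We claim that $Y(r)<1$ for all $r<\Theta$. This is clear if $Y$ is strictly increasing. Otherwise $Y$ is a compound Poisson process, and it suffices to show that its jump law has no atom $z\in(0,1]$. Let $\delta<z/4$. If $|Y_t(r)-z|<\delta$, then either some $\tau_i$ lies in $(z-2\delta,z+\delta)$, or
\[
\sum_{i\ne j}\tau_i\tau_j\ge Y_t(r)\big[Y_t(r)-\max_i\tau_i\big]\ge(z-\delta)\delta.
\]
For $a+1\le2t$, monotonicity of the lengths gives $1/b\ge l_a(a+1)^2/(Dt)$. Each of the $O(\delta t)$ digits in the first alternative thus has measure at most $D/(z^2tb)$. Using Eq.~(\ref{mom}) for the second alternative, we find
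\[
{\rm Prob}[Y(r)=z]\le D_z(r\delta+r^2/\delta).
\]
With $\delta=\sqrt r$ this is $O(r^{3/2})$ as $r\to0$, whereas an atom would contribute order $r$. The claim follows.

For rational $r<\Theta<r'$ we now have $Y(r)<1<Y(r')$, so $(X_t,M_t/b)$ converges to $(X,\Theta)$. By Eq.~(\ref{red}),
\[
\Big(\frac{C_t-\gamma N_t}{\sigma\sqrt{N_t}},\ \frac{N_t}{b}\Big)\stackrel{d}{\longrightarrow}\Big(\frac{X(\Theta)}{\sqrt{E[\psi^2]\,\Theta}},\ \nu(B)\Theta\Big).
\]
The first coordinate is standard normal and independent of the second, whichever subsequence was chosen. This proves Eq.~(\ref{clt}). If $N_t/\zeta(t)$ converges in distribution, then $b/\zeta$ is bounded, because $\Theta>0$. Passing to a further subsequence on which $b/\zeta$ converges proves the joint statement.

\section{Failure of the linear law for flat fixed points}\label{flat}

Let us prove Theorem 4. Under $(H_1)$ it follows from Eqs.~(\ref{rem}), (\ref{gam}) and (\ref{last}). Assume that $(H_1)$ fails, as it does for $f(x)\sim e^{-1/x}$. Then $S_M/M\to\infty$ almost everywhere, and $\Sigma_M=\sum_{i\le M}\lambda_{a_i}=S_M+O(M)$ is asymptotic to $S_M$. Coding each digit separately by Eq.~(\ref{elias}) gives $K(\mathbf a)\le(1+\epsilon)\Sigma_M+O(M)$ for each $\epsilon>0$. With Eqs.~(\ref{sand}) and (\ref{low}) we get $C_t\sim L_t^*$. This yields the first and third statements in Eq.~(\ref{fail}).

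The second rests on
\begin{equation}\label{kes}
\limsup_{M\to\infty}\lambda_{a_{M+1}}/\Sigma_M=\infty,
\end{equation}
which is due to Kesten \cite{Ke} for independent variables. To prove it here, let $\Gamma(s)=\nu(\lambda_{a_1}>s)$ and $U(s)=\int_0^s\Gamma$. The function $\ln U$ is concave and tends to infinity. Fix $A>0$, and consider the event that $\lambda_{a_{M+1}}\le A\Sigma_M$ for all large $M$. On this event, the conditional Borel-Cantelli lemma gives $\sum_M\Gamma(A\Sigma_M)<\infty$ almost surely. The nonnegative variables
\[
\Delta_M=A\,\frac{\Gamma(A\Sigma_M)}{U(A\Sigma_M)}\min\{\lambda_{a_{M+1}},A\Sigma_M\}
\]
have conditional means at most $DA\Gamma(A\Sigma_M)$, given $a_1,\ldots,a_M$. They are therefore summable almost surely on the same event. By concavity, $\ln U(A\Sigma_{M+1})-\ln U(A\Sigma_M)\le\Delta_M$ there for large $M$, contradicting $U(A\Sigma_M)\to\infty$. The event is thus null, which proves Eq.~(\ref{kes}). At the times $t=R_{M+1}-1$ we have $C_t\sim S_M$ and $L_t=S_{M+1}-O(1)$, so $\liminf C_t/L_t=0$.

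Such times are rare. Let $Z_t(x)$ be the interval of points sharing the first $t$ symbols of $x$. Since $T^t$ maps it onto $(0,1)$, we have $\int_0^1e^{L_t}|Z_t(x)|\,dx=1$. With $M=M_t$, this interval contains $V_{\mathbf a}((0,y_M))$, so $|Z_t|\ge e^{-S_M}y_M/D$. Also $y_M\ge M^{-2}$ eventually, by the Borel-Cantelli lemma. Hence $L_t-L_t^*$ is at most $2\ln M_t$ plus a term bounded in probability, and $C_t/L_t\to1$ in probability.

\section{Loss of information for nonstandard partitions}\label{part}

For Theorem 5 we find many places where $s=s_0\ldots s_{t-1}$ can be altered without changing the threshold word $\bar s$. The argument adapts the notion of a diamond from symbolic dynamics \cite{LM}. For a binary word $W$, let $V_W$ be the corresponding composition of $u$ and $v$, and let $[W]=V_W((0,1))$.

Put $e=1$ if $x_*<c$ and $e=0$ if $x_*>c$. For large $r$ consider the words
\[
W=e^r(1-e)e^r1,\qquad W'=e^{2r+1}1.
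\]
The orbits of $V_W(y)$ and $V_{W'}(y)$ merge at time $r+1$, at a point $y'$ close to the endpoint $e$. At time $r$ they occupy $u(y')$ and $v(y')$. These points are close to $c$ and to $e$, in some order, and so lie on the same side of $x_*$. At earlier times both orbits are in $[e]$, which does not contain $x_*$. Their threshold words thus agree.

Call a concatenation of blocks $A$ {\it safe} if $x_*\notin[A'e^r]$ for every nonempty suffix $A'$ of $A$. In that case the map $V_{AW}(y)\mapsto V_{AW'}(y)$ preserves the whole threshold word. By bounded distortion, its derivative is at least some $\epsilon>0$ independent of $A$.

Safe occurrences of $W$ have positive frequency. If $x_*$ is an endpoint of a cylinder, every $A$ is safe once $r$ is large. Otherwise the itinerary of $x_*$ is not eventually constant. An offending suffix must then consist of the first $j$ blocks of that itinerary, with $j\ge j_r$ and $j_r\to\infty$ as $r\to\infty$. This prescribes the last $j-1$ digits of $A$, an event of conditional probability at most $D\rho^j$ given that $W$ follows. Birkhoff's theorem for the two-sided digit sequence bounds the frequency from below by $\nu([W])(1-D\rho^{j_r})$, which is positive for large $r$. Fix such an $r$. Almost surely, the first $M$ blocks eventually contain at least $\kappa M$ disjoint safe occurrences, for some $\kappa>0$.

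Take $t=R_M$. We can replace $W$ by $W'$ at any subset of these occurrences, working from right to left so that the relevant prefixes are untouched. If $j$ replacements are made, the set of points with words $(s,\bar s)$ is carried to a set with the same $\bar s$ and at least $\epsilon^j$ times the length. Different subsets give disjoint images. For Lebesgue measure we therefore have
\[
{\rm Prob}(s\,|\,\bar s)\le(1+\epsilon)^{-\kappa M}.
\]
The argument for Eq.~(\ref{low}), applied to $\sum_se^{-K(s|\bar s)}\le1$, shows that eventually $K(s|\bar s)\ge\kappa M\ln(1+\epsilon)-2\ln t$.

It remains to bound the joint complexity. During block $i$ the orbit visits the points $V_b(y_i)$, $b=a_i,\ldots,0$. Writing $x_*=V_{a_*}(z_*)$, we see that $\bar s$ is determined by $a_*$, the digits, and the set $\{i\le M:y_i>z_*\}$. Almost surely, $|y_i-z_*|\ge M^{-3}$ for all $i\le M$ once $M$ is large. The cylinder of depth $k=\lceil\ln^2M\rceil$ containing $y_i$ then lies on one side of $z_*$. These cylinders can be ordered from their digits, so the set is determined by its cardinality and $a_1,\ldots,a_{M+k}$. Equation (\ref{up}) gives $K(s,\bar s)\le S_M+o(M)$.

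By symmetry of information \cite{LV}, $K(\bar s)=K(s,\bar s)-K(s|\bar s)+O(\ln t)$. Since $\ln t=o(M)$,
\[
\bar C_{R_M}\le S_M-\kappa M\ln(1+\epsilon)+o(M).
\]
As $\bar C_t$ is nondecreasing in $t$, Theorem 5 follows.

\section{Other second-order results}

Thomine \cite{To} obtained limits of the form $\sqrt{\xi_\alpha}\,Z$ for ergodic sums of zero-mean observables in infinite measure, under regular variation. Theorem 1 concerns the complexity itself, and normalizing by the observed $N_t$ removes the need for regular variation. Okubo \cite{Ok} has recently studied Mittag-Leffler fluctuations of an empirical one-step conditional entropy, which is a different quantity from $C_t$.

For stationary probability measures, Gaussian fluctuations of code lengths were studied by Kontoyiannis \cite{Ko}, and a central limit theorem for Kolmogorov complexity was proved by Austern and Maleki \cite{AM}. Their theorem assumes a finite alphabet and a memory decaying at an exponential rate tied to the alphabet size. It covers neither the symbols $s_k$ in the weakly chaotic regime nor the digits $a_i$, whose alphabet is infinite.

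Describing a model first and the data afterwards is the two-part coding of Refs.~\cite{Ri,BC}. Cube-root redundancies are known for independent samples from Lipschitz densities \cite{YS} and from monotone distributions \cite{Sh}. In our problem only dependent symbols are observed, and the model $g_a(y)$ is a function of two variables. A full grid would cost $n^2$ and leave a remainder of order at least $\sqrt M$, which is too large for Theorem 1. Equation (\ref{mixed}) is what reduces the cost to nearly $n$.

Two points of Ref.~\cite{NV} need correction. The mean generalized Lyapunov exponent is stated there to be always well defined, but it is infinite when $(H_1)$ fails, and Theorem 4 shows that both relations in Eq.~(\ref{old}) then break down. Also, $C_t$ is introduced there for an arbitrary threshold but evaluated through $L_t$. By Theorem 5, the two agree only for $x_*=c$. The formula for $\gamma$ is correct for every $x_*$ provided that the threshold is used only for counting passages. The effect of misplaced thresholds on topological entropy was examined in Ref.~\cite{Bo}.

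\section{Concluding remarks}

Under $(H_2)$, counting first passages gives the information in a trajectory with an asymptotically Gaussian error of standard deviation $\sigma\sqrt{N_t}$. The resulting confidence interval requires no knowledge of the growth rate of $N_t$. The Lyapunov sum over completed excursions is more accurate: its error is at most $N_t^{1/3+o(1)}$, and some maps attain this order. When $\ln f$ is not integrable, the passage count ceases to measure information, whereas the completed Lyapunov sum still does.

We have not determined the power of the logarithm between Eqs.~(\ref{rem}) and (\ref{opt}), nor whether the exponent $1/(1+p)$ is optimal for $p<2$. The size of the loss in Theorem 5 and the fluctuations of $\bar C_t$ also remain open.

\end{document}
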